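\documentclass{amsart}

\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{warning}[thm]{Warning}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\HP}{\mathbb{H}P}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\BoP}{\mathit{BoP}}
\newcommand{\MSU}{\mathit{MSU}}
\newcommand{\ko}{\mathit{ko}}

\title{Uncountably many cores of special unitary bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

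\begin{document}

\begin{abstract}
  We show that the $2$-local Thom spectrum $\MSU$ has continuum many inequivalent cores in the sense of Hu, Kriz, and May. This disproves the conjecture of Baker and May that Pengelley's spectrum $\BoP$ is the only one. Our cores are distinguished by their odd homotopy groups, which we compute. As applications of the method, we prove that these groups decide whether an arbitrary core of $\MSU$ is equivalent to $\BoP$, and we determine the first degree in which two cores can differ.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

After localization at a prime, several classical bordism spectra break up into suspensions of very few indecomposable pieces. For unoriented bordism the only piece is $H\F_2$, and for complex bordism it is the Brown--Peterson spectrum $BP$. For special unitary bordism at the prime $2$, Pengelley~\cite{Pengelley} shows that there are two: $BP$ and a spectrum $\BoP$ which accounts for all of the torsion. The spaces in the $\Omega$-spectrum of $\BoP$ have since been studied by Wilson~\cite{Wilson}.

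One would like to find these pieces without knowing the splitting in advance. Priddy~\cite{Priddy} does this for $BP$, which he obtains from the sphere by killing odd homotopy groups with as few cells as possible. Hu, Kriz, and May~\cite{HKM} turn his argument into a general construction. Given a connective $p$-local spectrum $E$ with $\pi_0E$ cyclic, they attach cells to the sphere, again economically, until the map to $E$ is injective on homotopy groups. They call the result a \emph{core} of $E$. It depends on choices of null-homotopies, and they point out that it need not be unique. For $E = MU$, however, the choices do not matter and the result is $BP$.

Baker and May develop this theory in~\cite{BM}. They prove that $\BoP$ is a core of $\MSU$ at the prime $2$, and they conjecture in \cite[Section~7]{BM} that it is the only core up to equivalence. As far as we know, the conjecture has remained open. The purpose of this paper is to disprove it and to identify the additional hypothesis under which it becomes true.

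\subsection{Outline and main results}

In Section~\ref{sec:cores} we review cores, go through the uniqueness argument for $MU$, and collect the known facts about $\MSU$ that we use. The argument for $MU$ breaks down for $\MSU$ at the cells of dimension congruent to $2$ modulo $8$. In Section~\ref{sec:forced} we construct finite spectra with exactly one such cell, and we use them to produce nonzero homotopy classes out of cohomological data. Section~\ref{sec:exotic} then proves our main result, see Theorem~\ref{main}.

\begin{thm*}
  For every subset $I \subseteq \{2,4,8,16,\ldots\}$ there is a core $X_I$ of the $2$-localization of $\MSU$ such that
  \[\pi_{8n+1}X_I \cong (\Z/2)^{1+\#\{k \in I \,:\, k \le n\}}\]
  for all $n \ge 0$. In particular, the cores of $\MSU$ represent exactly $2^{\aleph_0}$ homotopy types.
\end{thm*}

For comparison, $\pi_{8n+1}\BoP \cong \Z/2$ for all $n \ge 0$. In Section~\ref{sec:applications} we show that an excess of odd homotopy is the only way in which the conjecture can fail. The following is Corollary~\ref{recognition}.

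\begin{thm*}
  A core $X$ of the $2$-localization of $\MSU$ is equivalent to $\BoP$ if and only if $\pi_{8n+1}X \cong \Z/2$ for all $n \ge 0$, and this happens if and only if $X \to \MSU$ admits a retraction.
\end{thm*}

The same argument shows that all cores of $\MSU$ have the same Postnikov section through degree $16$, while the first theorem shows that they can differ in degree $17$. We finish by exhibiting continuum many cores such that no map between two of them is an isomorphism on $\pi_0$.

\section{Cores of bordism spectra}\label{sec:cores}

\subsection{Nuclear spectra and complex bordism}

We begin with the definitions of \cite{HKM} and \cite{BM}, in the only case that concerns us.

\begin{conv}
  Everything is localized at $2$. Apart from the periodic $K$-theory spectra, all spectra are bounded below and have finitely generated homotopy groups over $\Z_{(2)}$. Homology and cohomology have coefficients in $\F_2$ unless we say otherwise. We write $\cA$ for the Steenrod algebra and $\cA_*$ for its dual.
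\end{conv}

\begin{defn}
  A \emph{Hurewicz spectrum} is a connective spectrum $X$ with $\pi_0X \cong \Z_{(2)}$. We denote the nonzero element of $H^0X$ by $U$. A map of Hurewicz spectra is \emph{unital} if it is an isomorphism on $\pi_0$, or equivalently if it pulls $U$ back to $U$. A \emph{monomorphism} is a unital map that is injective on all homotopy groups.
\end{defn}

\begin{defn}
  Let $X$ be a Hurewicz spectrum with a CW structure having one $0$-cell and no cells of negative dimension. Write the $(n+1)$-skeleton as the cofiber of a map $j_n\colon J_n \to X^{(n)}$, where $J_n$ is a finite wedge of $n$-spheres. We say that $X$ is \emph{nuclear} if the kernel of $\pi_n(j_n)$ is contained in $2\pi_nJ_n$ for every $n$. A \emph{core} of a Hurewicz spectrum $E$ is a nuclear spectrum $X$ together with a monomorphism $X \to E$.
\end{defn}

If $E \to E'$ is a monomorphism, then every core of $E$ is also a core of $E'$. Beyond this remark, we only need the following results. The first two are proved in \cite[Section~1]{HKM}, and the third is part of the characterization of minimal atomic complexes in \cite{BM}.

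\begin{thm}[Hu--Kriz--May, Baker--May]\label{nuclear}\leavevmode
  \begin{enumerate}
  \item Every Hurewicz spectrum has a core.
  \item Every unital self-map of a nuclear spectrum is an equivalence.
  \item A Hurewicz spectrum $X$ is equivalent to a nuclear spectrum if and only if the mod $2$ Hurewicz map $\pi_nX \to H_nX$ is zero for all $n>0$.
  \end{enumerate}
\end{thm}

It is instructive to recall why $MU$ has only one core. A core $X$ of $MU$ has no odd homotopy, and $BP$ has only even cells, so a generator $S^0 \to X$ extends to a unital map $BP \to X$. In the other direction we have $X \to MU \to BP$. Since $BP$ is equivalent to a nuclear spectrum~\cite{Priddy,HKM}, both composites are equivalences by Theorem~\ref{nuclear}(2).

\subsection{The structure of $\MSU$}

In the next statement, $P(k)$ is the number of partitions of $k$, with $P(0)=1$ and $P(-1)=0$.

\begin{thm}[Conner--Floyd, Pengelley, Baker--May]\label{msu}\leavevmode
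  \begin{enumerate}
  \item For $k\ge 0$ we have $\pi_{8k+1}\MSU \cong (\Z/2)^{P(k)}$. All other odd homotopy groups of $\MSU$ vanish.
  \item There is a Hurewicz spectrum $\BoP$ such that $\MSU$ is a wedge of suspensions of $\BoP$ and of $BP$.
  \item There is a unital map $p\colon \BoP \to \ko$ which is an isomorphism on odd homotopy groups.
  \item The spectrum $\BoP$ is equivalent to a nuclear spectrum.
  \end{enumerate}
\end{thm}

Part (1) is from \cite{CF}, parts (2) and (3) are from \cite{Pengelley} (for (3), see 6.15 and 6.16 there), and part (4) is \cite[Example~7.1]{BM}. The multiplicities in the splitting can be read off from these facts.

\begin{lemma}\label{summands}
  The integral homology of $\BoP$ is free and concentrated in even degrees. For every set $I$ of integers $k\ge 2$, the spectrum
  \[E_I = \BoP \vee \bigvee_{k \in I} \Sigma^{8k}\BoP\]
  admits a monomorphism to $\MSU$.
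\end{lemma}

\begin{proof}
  The integral homology of $\MSU$ is free and even. Hence only even suspensions occur in Theorem~\ref{msu}(2), and the first claim follows. Let $c_d$ be the number of summands $\Sigma^d\BoP$. Counting dimensions of odd homotopy groups gives
  \[\Big(\sum_d c_dt^d\Big)\cdot\frac{t}{1-t^8} = \sum_{k\ge 0} P(k)t^{8k+1},\]
  so that $c_{8k} = P(k)-P(k-1)$. This number is $1$ for $k=0$ and is positive for $k \ge 2$. Thus $E_I$ is a wedge summand of $\MSU$ containing $\pi_0$.
\end{proof}

\begin{defn}
  A Hurewicz spectrum is \emph{sparse} if its odd homotopy groups are annihilated by $2$ and are concentrated in degrees congruent to $1$ modulo $8$.
\end{defn}

By Theorem~\ref{msu}(1), every core of $\MSU$ is sparse.

\section{Homotopy classes forced by Steenrod operations}\label{sec:forced}

We have little control over the homology of a core. To bound its homotopy from below, we will map finite spectra into it, using nothing but sparseness.

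\subsection{A family of test spectra}

The first step is to realize a long Steenrod operation on a spectrum in which all cells but one have dimension divisible by $4$. We will use without comment that a spectrum with free integral homology has a CW structure with one cell for each basis element.

\begin{lemma}\label{W}
  Let $k \ge 1$ be a power of $2$. There is a finite Hurewicz spectrum $W$ with one $0$-cell, one cell of dimension $8k-2$, and all other cells in positive dimensions divisible by $4$, such that $\Sq^2aU \ne 0$ for some $a \in \cA$ of degree $8k-4$.
\end{lemma}

\begin{proof}
  Put $m=2k$. Let $C$ and $Q$ be the reduced suspension spectra of $\CP^{2m}$ and $\HP^m$, and let $f\colon C \to Q$ be induced by $\CP^{2m} \subset \CP^{2m+1} \to \HP^m$. This map is an isomorphism on integral homology in degrees divisible by $4$. Its fiber $F$ therefore has free integral homology with one generator in each of the degrees $2,6,\ldots,4m-2$. Writing $DQ$ for the Spanier--Whitehead dual, we define $V$ as the pullback
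  \[\xymatrix{
    V \ar[r]^-{v} \ar[d] & DQ \wedge C \ar[d]^{1 \wedge f} \\
    S^0 \ar[r] & DQ \wedge Q }\]
  along the coevaluation map. There is a cofiber sequence $DQ \wedge F \to V \to S^0$. Hence the integral homology of $V$ is free, with one generator $e$ in degree $0$ and all other generators in degrees congruent to $2$ modulo $4$. The lowest degree is $2-4m$; it contains a single generator, and $v$ is a homology isomorphism in that degree. So $W = \Sigma^{4m-2}V$ has the required cells.

  Let $\lambda \in H^{-4m}DQ$ and $x \in H^2C$ be the nonzero classes, so that $U$ is the suspension of $v^*(\lambda \otimes x)$. Write $2m=2^i$ and let $\theta \in \cA$ be the Milnor basis element dual to $\xi_i^2$, see \cite{Milnor}. It has degree $4m-2$ and satisfies $\theta x = x^{2m}$. Its coproduct differs from $\theta \otimes 1 + 1 \otimes \theta$ by a tensor product of operations of odd degree. Since $DQ$ and $C$ have even cohomology and $\theta\lambda \in H^{-2}DQ = 0$, we get
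  \[\theta(\lambda \otimes x) = \lambda \otimes x^{2m}.\]
  The right hand side is pulled back from the nonzero class in $H^{-4m}DQ \otimes H^{4m}Q$, and that class is nonzero on the coevaluation map. It follows that $v^*(\lambda \otimes x^{2m})$ is nonzero on $e$, so $\theta U \ne 0$ in $H^{8k-2}W$.

  Finally, write $\theta = \sum_{r \ge 0} \Sq^{2^r}a_r$. For $r \ne 1$, the class $a_rU$ lies in a degree that is smaller than $8k-2$ and not divisible by $4$, so it vanishes. Thus $\Sq^2a_1U = \theta U \neq 0$.
\end{proof}

\begin{rmk}
  The attaching map of the exceptional cell of $W$ is modeled on Ray's torsion elements in $\pi_{8k-3}\mathit{MSp}$, see~\cite{Ray}. We will not need to compare the two constructions.
\end{rmk}

\begin{prop}\label{test}
  Let $k$ be zero or a power of $2$. There exist an operation $u_k \in \cA$ of degree $8k$, with $u_0=1$, and a finite Hurewicz spectrum
  \[Z_k = Z_k' \cup_{\varphi_k} e^{8k+2}\]
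  with the following properties:
  \begin{enumerate}
  \item $Z_k'$ has one $0$-cell, and its other cells have positive dimension at most $8k$ and congruent to $0$, $4$, or $6$ modulo $8$;
  \item $\Sq^2u_kU \ne 0$ in $H^{8k+2}Z_k$.
  \end{enumerate}
\end{prop}

\begin{proof}
  For $k=0$ we take $Z_0 = S^0 \cup_\eta e^2$.

  For $k>0$, let $W$ be as in Lemma~\ref{W} and let $C\nu = S^0 \cup_\nu e^4$. The spectrum $W \wedge C\nu$ has one cell in each of the dimensions $8k-2$ and $8k+2$, and all its other cells have dimension divisible by $4$. We let $Z_k$ be its $(8k+2)$-skeleton, so that (1) holds. It remains to find $u_k$ with $\Sq^2u_kU \ne 0$ in the cohomology of $W \wedge C\nu$.

  For a Hurewicz spectrum $X$, the map $U\colon X \to H\F_2$ induces $U_*\colon H_*X \to \cA_*$. A class $z$ satisfies $U_*z \ne 0$ exactly when $\langle uU,z\rangle \ne 0$ for some $u \in \cA$. Let $e \in H_{8k-2}W$ and $e_4 \in H_4C\nu$ be the nonzero classes, and let $e' = e\Sq^2 \in H_{8k-4}W$ be the image of $e$ under the dual of $\Sq^2$. Lemma~\ref{W} says that $U_*e' \ne 0$, and $U_*e_4 \ne 0$ because $\Sq^4$ detects $\nu$. As $\cA_*$ is a polynomial ring,
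  \[U_*(e' \otimes e_4) = U_*(e')\cdot U_*(e_4) \ne 0.\]
  We may therefore choose $u_k$ with $\langle u_kU, e' \otimes e_4\rangle = 1$. By the Cartan formula, $(e \otimes e_4)\Sq^2 = e' \otimes e_4$, and hence $\langle \Sq^2u_kU, e \otimes e_4\rangle = 1$.
\end{proof}

We fix the operations $u_k$ for the rest of the paper.

\subsection{Detection in real $K$-theory}

The test spectra will provide single homotopy classes, which we then propagate by Adams periodicity.

\begin{notn}
  Let $S/2$ be the mod $2$ Moore spectrum, and let $A\colon \Sigma^8S/2 \to S/2$ be a map inducing an isomorphism in complex $K$-theory, as constructed by Adams in \cite[Section~12]{Adams}. For a map $t\colon \Sigma^dS/2 \to X$ and $j \ge 0$, we write $t^{(j)} \in \pi_{d+8j}X$ for the restriction of $t \circ A^j$ to the bottom cell. We denote the nonzero class in $H^{8k}(\Sigma^{8k}\ko)$ by $\iota$. Recall that $\Sq^2\iota = 0$.
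\end{notn}

The next lemma is the argument behind Adams's $\mu$-family.

\begin{lemma}\label{periodicity}
  If $t\colon \Sigma S/2 \to \ko$ satisfies $t^{(0)} \ne 0$, then $t^{(j)} \ne 0$ for all $j \ge 0$.
\end{lemma}

\begin{proof}
  We may replace $\ko$ by $KO$. Restriction to the bottom cell gives an exact sequence
  \[0 \to \pi_{8j+2}KO \to [\Sigma^{8j+1}S/2,KO] \to \pi_{8j+1}KO \to 0\]
  whose outer terms are $\Z/2$. Twice the identity of $S/2$ is the composite $S/2 \to S^1 \xrightarrow{\eta} S^0 \to S/2$, and $\eta$ acts nontrivially on $\pi_{8j+1}KO$. So the middle group is cyclic of order $4$, and its generators are the maps that are nonzero on the bottom cell.

  It thus suffices to see that $A$ induces an isomorphism in $KO$-cohomology. The cofiber of $A$ has trivial $KU$-cohomology. By the cofiber sequence $\Sigma KO \xrightarrow{\eta} KO \to KU$, the nilpotent element $\eta$ acts invertibly on its $KO$-cohomology, which must then vanish.
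\end{proof}

\begin{prop}\label{detection}
  Let $k$ be zero or a power of $2$, let $X$ be sparse, and let $g\colon X \to \Sigma^{8k}\ko$ be a map with $g^*\iota = u_kU$. Then there is a map $t\colon \Sigma^{8k+1}S/2 \to X$ such that $g_*t^{(j)} \ne 0$ for all $j \ge 0$. In particular, $g$ is nonzero on $\pi_{8k+1}$.
\end{prop}

\begin{proof}
  The obstructions to extending a generator $S^0 \to X$ over $Z_k'$ lie in homotopy groups of $X$ in degrees congruent to $3$, $5$, or $7$ modulo $8$. These groups vanish, so there is a unital map $h\colon Z_k' \to X$.

  We claim that $g \circ h \circ \varphi_k$ is not null. If it were, $g \circ h$ would extend to a map $G\colon Z_k \to \Sigma^{8k}\ko$. The restriction $H^{8k}Z_k \to H^{8k}Z_k'$ is an isomorphism, so we would have $G^*\iota = u_kU$, and therefore
  \[\Sq^2u_kU = G^*\Sq^2\iota = 0.\]
  This contradicts Proposition~\ref{test}(2).

  Since $X$ is sparse, the class $h \circ \varphi_k \in \pi_{8k+1}X$ is annihilated by $2$, so it extends to a map $t\colon \Sigma^{8k+1}S/2 \to X$. Now apply Lemma~\ref{periodicity} to $\Sigma^{-8k}(g \circ t)$.
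\end{proof}

\section{Exotic cores}\label{sec:exotic}

\subsection{The construction}

Our goal is a spectrum that admits a monomorphism to $\MSU$ and comes with maps to $\Sigma^{8k}\ko$ as in Proposition~\ref{detection}. Its cores will inherit both features.

Let $\tau\colon \BoP \to H\Z_{(2)}$ be a unital map. By Lemma~\ref{summands}, for each power $k \ge 2$ of $2$ we can lift the class $u_kU \in H^{8k}\BoP$ to a map $\tilde{u}_k\colon \BoP \to \Sigma^{8k}H\Z_{(2)}$.

\begin{defn}\label{construction}
  For $I \subseteq \{2,4,8,\ldots\}$, let $Y_I$ be the pullback
  \[\xymatrix@C=3pc{
    Y_I \ar[r] \ar[d] & \prod_{k \in I}\Sigma^{8k}\BoP \ar[d]^{\prod\Sigma^{8k}\tau} \\
    \BoP \ar[r]_-{(\tilde{u}_k)} & \prod_{k \in I}\Sigma^{8k}H\Z_{(2)}. }\]
  For $k \in \{0\} \cup I$, let $g_k\colon Y_I \to \Sigma^{8k}\ko$ be the projection to $\Sigma^{8k}\BoP$ followed by $\Sigma^{8k}p$.
\end{defn}

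Only finitely many factors contribute to each homotopy group of these products, so they agree with the corresponding wedges. In particular, the two projections define a map $Y_I \to E_I$.

\begin{lemma}\label{Y}
  The map $Y_I \to E_I$ is a monomorphism of Hurewicz spectra, and $g_k^*\iota = u_kU$ for all $k \in \{0\} \cup I$.
\end{lemma}

\begin{proof}
  There is a fiber sequence $Y_I \to E_I \to \prod_{k \in I}\Sigma^{8k}H\Z_{(2)}$. The second map is surjective on homotopy groups because $\tau$ is, and its target is $15$-connected. This proves the first assertion. It also shows that $Y_I \to \BoP$ is unital, which gives the second assertion for $k=0$.

  Let $k \in I$. Since $p$ is unital, $g_k^*\iota$ is the mod $2$ reduction of
  \[Y_I \to \Sigma^{8k}\BoP \to \Sigma^{8k}H\Z_{(2)}.\]
  By the commutativity of the square, it is also the pullback along $Y_I \to \BoP$ of the reduction of $\tilde{u}_k$, namely $u_kU$.
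\end{proof}

\subsection{The odd homotopy groups}

Using Theorem~\ref{nuclear}(1), we choose a core $X_I \to Y_I$. We keep the notation $g_k$ for the restrictions of the maps above to $X_I$.

\begin{thm}\label{main}
  For every $I \subseteq \{2,4,8,\ldots\}$, the spectrum $X_I$ is a core of $\MSU$, and
  \[\pi_{8n+1}X_I \cong (\Z/2)^{1+\#\{k \in I \,:\, k \le n\}}\]
  for all $n \ge 0$. Consequently, the cores of $\MSU$ represent exactly $2^{\aleph_0}$ homotopy types, and $X_I$ is not equivalent to $\BoP$ if $I$ is nonempty.
\end{thm}

\begin{proof}
  By Lemmas~\ref{summands} and~\ref{Y}, we have monomorphisms
  \[X_I \to Y_I \to E_I \to \MSU.\]
  Hence $X_I$ is a core of $\MSU$, and in particular it is sparse. Fix $n$ and put $I_n = \{k \in \{0\} \cup I : k \le n\}$. By Theorem~\ref{msu}(3), the group $\pi_{8n+1}E_I$ is an $\F_2$-vector space of dimension $\#I_n$. It contains $\pi_{8n+1}X_I$, so we only have to find $\#I_n$ linearly independent elements of the latter.

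  For each $k \in \{0\}\cup I$, apply Proposition~\ref{detection} to $g_k$ to obtain a map
  \[t_k\colon \Sigma^{8k+1}S/2 \to X_I.\]
  Consider the classes $t_k^{(n-k)} \in \pi_{8n+1}X_I$ for $k \in I_n$. By construction, $g_k$ is nonzero on $t_k^{(n-k)}$. If $l>k$, then $g_l \circ t_k$ is null, because its source has dimension $8k+2$ and its target is $8l$-connective. Thus $g_l$ vanishes on $t_k^{(n-k)}$. The matrix
  \[\big((g_l)_*\,t_k^{(n-k)}\big)_{k,l \in I_n}\]
  over $\F_2$ is therefore triangular with nonzero diagonal, and these classes form a basis.

  An integer $n \ge 1$ belongs to $I$ if and only if $\pi_{8n+1}X_I$ is larger than $\pi_{8n-7}X_I$. So different sets $I$ give inequivalent spectra, and $X_I \not\simeq \BoP$ for nonempty $I$ by Theorem~\ref{msu}(3). Finally, there are at most $2^{\aleph_0}$ homotopy types of connective CW spectra of finite type, since there are only countably many ways to pass from one skeleton to the next.
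\end{proof}

\begin{warning}
  We do not claim that the homotopy type of $X_I$ depends only on $I$. The theorem holds for every choice of the operations $u_k$, of their lifts, and of the core of $Y_I$.
\end{warning}

\begin{rmk}
  It may help to describe the case $I=\{2\}$ in terms of the cell-by-cell construction of cores. The null-homotopies used to map a $16$-cell to $\MSU$ form a torsor for $\pi_{16}\MSU$. Start from the inclusion of the $16$-skeleton of $\BoP$, and change these null-homotopies by multiples of the bottom class $b$ of a summand $\Sigma^{16}\BoP$, with coefficients given by $\tilde{u}_2$. The attaching map of an $18$-cell on which $\Sq^2u_2U$ is nonzero is now sent to $\eta b \ne 0$. It is no longer in the kernel, so the construction is not allowed to kill it.
\end{rmk}

\section{Applications}\label{sec:applications}

\subsection{Recognizing $\BoP$ among the cores}

We now adapt the uniqueness argument for $MU$ by working over $\ko$, as Baker and May do in their construction of $\BoP$ in \cite[Section~7]{BM}. To apply it to an arbitrary core, we need a surjectivity statement.

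\begin{lemma}\label{surjective}
  If $X$ is sparse, then every unital map $g\colon X \to \ko$ is surjective on homotopy groups.
\end{lemma}

\begin{proof}
  Proposition~\ref{detection} with $k=0$ takes care of the degrees $8j+1$, and multiplication by $\eta$ then takes care of the degrees $8j+2$. It remains to consider $\pi_{4j}\ko \cong \Z_{(2)}$ for $j>0$.

  By work of Adams~\cite{Adams} and Quillen~\cite{Quillen}, the image of $J$ in $\pi_{4j-1}S^0$ is a cyclic group of even order on which the real $e$-invariant, with values in $\pi_{4j}\ko \otimes \Q/\Z$, is injective. Let $\rho$ be its element of order $2$, and let $c \in \pi_{4j}C\rho$ be a class of degree $2$ on the top cell. For any extension $w\colon C\rho \to \ko$ of the unit, the $e$-invariant of $\rho$ is represented by $\pm\frac{1}{2}w_*(c)$. As this invariant is nonzero, $w_*(c)$ generates $\pi_{4j}\ko$.

  The unit of $\ko$ lifts to $X$, and the lift extends over $C\rho$ because $\pi_{4j-1}X=0$. We can thus choose $w$ to factor through $g$.
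\end{proof}

\begin{thm}\label{postnikov}
  Let $X \to \MSU$ be a core, let $f\colon X \to \BoP$ be its projection to the bottom summand, and let $1 \le n \le \infty$. Then $f$ induces an equivalence $\tau_{\le 8n}X \simeq \tau_{\le 8n}\BoP$ if and only if $\pi_{8k+1}X \cong \Z/2$ for all $0 \le k<n$.
\end{thm}

\begin{proof}
  The condition is necessary by Theorem~\ref{msu}(3), so assume that it holds. By Lemma~\ref{surjective}, the map $g = p \circ f$ is surjective on homotopy groups. The homotopy groups of its fiber are therefore the kernels of $g_*$, and by assumption these vanish in odd degrees below $8n$.

  Choose a CW structure on $\BoP$ with only even cells, and let $B$ be its $8n$-skeleton. There is no obstruction to lifting $p|_B$ along $g$, and a lift is a unital map $B \to X$. Since $\BoP$ has no odd cells, $\tau_{\le 8n}B \simeq \tau_{\le 8n}\BoP$. We obtain unital maps in both directions between $\tau_{\le 8n}X$ and $\tau_{\le 8n}\BoP$, one of which is $\tau_{\le 8n}f$.

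  The condition in Theorem~\ref{nuclear}(3) passes from a spectrum to its Postnikov sections, by naturality of the Hurewicz map. Both truncations are thus equivalent to nuclear spectra. By Theorem~\ref{nuclear}(2) both composites are equivalences, and hence so is $\tau_{\le 8n}f$.
\end{proof}

\begin{cor}\label{recognition}
  For a core $X \to \MSU$, the following are equivalent:
  \begin{enumerate}
  \item $X$ is equivalent to $\BoP$,
  \item $\pi_{8k+1}X \cong \Z/2$ for all $k \ge 0$,
  \item the map $X \to \MSU$ admits a retraction,
  \item there is a unital map $\MSU \to X$.
  \end{enumerate}
\end{cor}

\begin{proof}
  Theorem~\ref{msu}(3) shows that (1) implies (2). If (2) holds, then $X \to \MSU \to \BoP$ is an equivalence by Theorem~\ref{postnikov}, which gives (3). A retraction is unital, so (3) implies (4). Given (4), we have unital maps $\BoP \to X$ and $X \to \BoP$, and (1) follows from Theorem~\ref{nuclear}(2).
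\end{proof}

\begin{cor}
  Every core $X$ of $\MSU$ satisfies $\tau_{\le 16}X \simeq \tau_{\le 16}\BoP$, and $16$ cannot be replaced by $17$.
\end{cor}

\begin{proof}
  The groups $\pi_1X$ and $\pi_9X$ are nonzero by Lemma~\ref{surjective} and embed in $\Z/2$ by Theorem~\ref{msu}(1). So Theorem~\ref{postnikov} applies with $n=2$. On the other hand, $\pi_{17}X_{\{2\}} \cong (\Z/2)^2$ by Theorem~\ref{main}.
\end{proof}

\subsection{Maps between cores}

One could hope for a weaker form of uniqueness, in which any two cores of $\MSU$ are related by a unital map in at least one direction. This fails as well.

\begin{prop}
  If there is a unital map $X_I \to X_J$, then $J \subseteq I$. Hence $\MSU$ has $2^{\aleph_0}$ cores with no unital maps between any two of them.
\end{prop}

\begin{proof}
  Suppose that $k \in J \setminus I$, and let $g$ be the composite of the given map with $g_k\colon X_J \to \Sigma^{8k}\ko$. Then $g^*\iota = u_kU$, so $g$ is nonzero on $\pi_{8k+1}X_I$ by Proposition~\ref{detection}. Since $k \notin I$, the proof of Theorem~\ref{main} shows that this group is spanned by classes factoring through Moore spectra $\Sigma^{8l+1}S/2$ with $l<k$. Every map from such a Moore spectrum to $\Sigma^{8k}\ko$ is null, a contradiction.

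  For the last statement, partition $\{2,4,8,\ldots\}$ into pairs and let $I$ range over the subsets containing exactly one element of each pair. There are $2^{\aleph_0}$ such subsets, and none contains another.
\end{proof}

\begin{thebibliography}{HKM01}

\bibitem[Ada66]{Adams}
J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology \textbf{5} (1966), 21--71.

\bibitem[BM04]{BM}
A.~J. Baker and J.~P. May, \emph{Minimal atomic complexes}, Topology \textbf{43} (2004), 645--665; arXiv:math/0206067.

\bibitem[CF66]{CF}
P.~E. Conner and E.~E. Floyd, \emph{Torsion in $SU$-bordism}, Mem. Amer. Math. Soc. \textbf{60} (1966).

\bibitem[HKM01]{HKM}
P.~Hu, I.~Kriz, and J.~P. May, \emph{Cores of spaces, spectra, and $E_\infty$ ring spectra}, Homology Homotopy Appl. \textbf{3} (2001), 341--354.

\bibitem[Mil58]{Milnor}
J.~Milnor, \emph{The Steenrod algebra and its dual}, Ann. of Math. (2) \textbf{67} (1958), 150--171.

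\bibitem[Pen82]{Pengelley}
D.~J. Pengelley, \emph{The homotopy type of $MSU$}, Amer. J. Math. \textbf{104} (1982), 1101--1123.

\bibitem[Pri80]{Priddy}
S.~Priddy, \emph{A cellular construction of $BP$ and other irreducible spectra}, Math. Z. \textbf{173} (1980), 29--34.

\bibitem[Qui71]{Quillen}
D.~Quillen, \emph{The Adams conjecture}, Topology \textbf{10} (1971), 67--80.

\bibitem[Ray71]{Ray}
N.~Ray, \emph{Indecomposables in $\mathrm{Tors}\,MSp_*$}, Topology \textbf{10} (1971), 261--270.

\bibitem[Wil18]{Wilson}
W.~S. Wilson, \emph{The Omega spectrum for Pengelley's $BoP$}, arXiv:1807.03738.

\end{thebibliography}

\end{document}
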